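\documentclass[leqno,12pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=3cm]{geometry}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{Main}{Theorem}
\renewcommand{\theMain}{\Alph{Main}}
\newtheorem{Thm}[equation]{Theorem}
\newtheorem{Lem}[equation]{Lemma}
\newtheorem{Prop}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{Defn}[equation]{Definition}
\newtheorem{Rem}[equation]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Rd}{{\mathbb{R}^d}}
\newcommand{\qq}{\mathcal{Q}}
\newcommand{\Hat}{H^1_{at}(\qq)}
\newcommand{\e}{\varepsilon}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}

\title[A short proof of local atomic decompositions]{A short proof of local atomic decompositions for multidimensional Hardy spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

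\begin{document}

\begin{abstract}
Kania-Strojec, Plewa and Preisner characterized by local atoms the Hardy space $H^1(L)$ of a sum $L=L_1+\dots+L_N$ of operators acting on separate variables. We give a short proof of their theorem under its original assumptions. If $E$ denotes averaging over the cuboids that define the atoms, we show that
\[
\sup_{t>0}\big|\exp(-tL)f-\exp(t\Delta)(f-Ef)\big|
\]
is integrable for every integrable $f$. This reduces the theorem directly to the classical one on $\Rd$, with no partition of unity and no induction on $N$. Their one-operator criterion and their characterization by $\exp(-tL^\nu)$ follow from the same argument.
\end{abstract}

\maketitle

\section{Background and main results}

\subsection{Introduction}
The classical Hardy space $H^1(\Rd)$ consists of the functions $g\in L^1(\Rd)$ for which $\sup_{t>0}|H_tg|$ is integrable, where $H_t=\exp(t\Delta)$ is convolution with
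\[
H_t(x)=(4\pi t)^{-d/2}\exp(-|x|^2/4t).
\]
By the work of Fefferman and Stein \cite{FS}, Coifman \cite{Coifman} and Latter \cite{Latter}, these are exactly the sums $\sum_k\lambda_ka_k$ with $\sum_k|\lambda_k|<\infty$ in which every $a_k$ is a \emph{classical atom}. This means a function $a$ such that, for some cube $K$,
\begin{equation}\label{atom}
\supp a\subseteq K,\qquad \|a\|_\infty\le|K|^{-1},\qquad \int a=0 .
\end{equation}

Goldberg \cite{Goldberg} showed that bounding $t$ from above amounts to allowing atoms without cancellation at one fixed scale. For many operators the same happens at a scale that varies from point to point; see Dziuba\'nski and Zienkiewicz \cite{DZ1,DZ2} for Schr\"odinger operators. Kania-Strojec, Plewa and Preisner \cite{KPP} found conditions on operators $L_1,\dots,L_N$ under which their sum has this property.

The proof in \cite{KPP} cuts a function by a smooth partition of unity and estimates the commutators of the semigroup with the cut-offs. To each piece it applies a version of Goldberg's theorem with control of supports, which is stated there without proof. The assumptions are then verified afresh for a product of two kernels, and an induction follows. We replace these steps by one global comparison with the classical heat semigroup.

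\subsection{Notation}
The setting is that of \cite{KPP}. Let $X\subseteq\Rd$ be a product of open intervals, bounded or not. For $z\in X$ and $r_1,\dots,r_d>0$ consider the cuboid
\[
Q=Q(z,r_1,\dots,r_d)=\{x\in X:\ |x_j-z_j|\le r_j,\ j=1,\dots,d\}.
\]
Its diameter is $d_Q$, and $Q^*=Q(z,\kappa r_1,\dots,\kappa r_d)$ for a fixed $\kappa>1$. We write $A\lesssim B$ for $A\le CB$, and $A\simeq B$ for $A\lesssim B\lesssim A$.

\begin{Defn}\label{adm}
A family $\qq$ of cuboids is an \emph{admissible covering} of $X$ if, with uniform constants,
\begin{enumerate}
\item the union of $\qq$ is $X$;
\item distinct members of $\qq$ meet in null sets;
\item $r_1\simeq\dots\simeq r_d$ for each $Q(z,r_1,\dots,r_d)\in\qq$;
\item members of $\qq$ that intersect have comparable diameters.
\end{enumerate}
\end{Defn}

It is a standing convention in \cite{KPP} that $\kappa$ is such that the triple enlargements of two members of $\qq$ meet only if the members themselves do. We need just this consequence:
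\begin{equation}\label{nb}
Q,Q'\in\qq,\quad Q'\cap Q^{**}\ne\emptyset\qquad\Longrightarrow\qquad d_{Q'}\simeq d_Q .
\end{equation}

Given admissible coverings $\qq_i$ of $X_i\subseteq\R^{d_i}$, the covering $\qq_1\boxtimes\dots\boxtimes\qq_N$ of $X_1\times\dots\times X_N$ is obtained as follows. Each product $Q_1\times\dots\times Q_N$, $Q_i\in\qq_i$, is cut into cuboids $Q$ that satisfy (2), (3) and $d_Q\simeq\min_id_{Q_i}$. In \cite{KPP} this is done two factors at a time; the way of cutting will not matter.

A \emph{$\qq$-atom} is either
\begin{itemize}
\item[(i)] a function satisfying \eqref{atom} for a cube $K\subseteq Q^*$, where $Q\in\qq$, or
\item[(ii)] a function $|Q|^{-1}\chi_Q$, where $Q\in\qq$.
\end{itemize}
Let $\|f\|_{\Hat}$ be the infimum of $\sum_k|\lambda_k|$ over all expansions $f=\sum_k\lambda_ka_k$ into $\qq$-atoms, and let $\Hat$ be the space where it is finite. The norm $\|g\|_{H^1(\Rd)}$ is defined in the same way by classical atoms.

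Throughout, $L$ is a nonnegative self-adjoint operator on $L^2(X)$ such that $T_t=\exp(-tL)$ has a nonnegative kernel $T_t(x,y)$. The space $H^1(L)$ consists of those $f\in L^1(X)$ for which
\[
\|f\|_{H^1(L)}=\Big\|\sup_{t>0}|T_tf|\Big\|_{L^1(X)}<\infty .
\]
For $\nu\in(0,1)$ the space $H^1(L^\nu)$ is defined likewise by $K_t=\exp(-t^\nu L^\nu)$. We also put $P_t=\exp(-t^\nu(-\Delta)^\nu)$. Functions on $X$ are extended by zero to $\Rd$, and so are the functions $T_t(\cdot,y)$.

\subsection{Main results}
The three theorems below are those of \cite{KPP}. The first is a criterion for one operator. Let $\nu\in(0,1)$, let $\Phi_t$ be either $H_t$ or $P_t$, and consider the following conditions, uniformly in $Q\in\qq$:
\begin{gather}
0\le T_t(x,y)\le Ct^\nu(t+|x-y|^2)^{-d/2-\nu},\tag{$A_0'$}\label{a0p}\\
\sup_{y\in Q^*}\int_{X\setminus Q^{**}}\sup_{t>0}T_t(x,y)\,dx\le C,\tag{$A_1'$}\label{a1p}\\
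\sup_{y\in Q^*}\int_{Q^{**}}\sup_{t\le d_Q^2}|T_t(x,y)-\Phi_t(x-y)|\,dx\le C.\tag{$A_2'$}\label{a2p}
\end{gather}

\begin{Main}\label{thA}
If $L$ and an admissible covering $\qq$ satisfy \eqref{a0p}--\eqref{a2p}, then $H^1(L)=\Hat$, with equivalent norms.
\end{Main}

The main theorem concerns sums. Each summand is required to satisfy the following conditions, for some $\gamma\in(0,1/3)$ and all $\delta\in[0,\gamma)$:
\begin{gather}
0\le T_t(x,y)\le Ct^{-d/2}\exp(-|x-y|^2/ct),\tag{$A_0$}\label{a0}\\
\sup_{y\in Q^*}\int_{X\setminus Q^{**}}\sup_{t>0}t^\delta T_t(x,y)\,dx\le Cd_Q^{2\delta},\tag{$A_1$}\label{a1}\\
\sup_{y\in Q^*}\int_{Q^{**}}\sup_{t<d_Q^2}t^{-\delta}|T_t(x,y)-H_t(x-y)|\,dx\le Cd_Q^{-2\delta}.\tag{$A_2$}\label{a2}
\end{gather}
For operators $L_i$ on $L^2(X_i)$, $X_i\subseteq\R^{d_i}$, with heat kernels $T^{[i]}_t$, the sum $L=L_1+\dots+L_N$ acts on $X=X_1\times\dots\times X_N\subseteq\Rd$ and has the heat kernel $T_t(x,y)=\prod_iT^{[i]}_t(x_i,y_i)$.

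\begin{Main}\label{thB}
Suppose that, for $i=1,\dots,N$, the operator $L_i$ and an admissible covering $\qq_i$ of $X_i$ satisfy \eqref{a0}--\eqref{a2}. Then for $L=L_1+\dots+L_N$ we have
\[
H^1(L)=H^1_{at}(\qq_1\boxtimes\dots\boxtimes\qq_N),
\]
with equivalent norms.
\end{Main}

\begin{Main}\label{thC}
In the situation of Theorem \ref{thB}, $H^1(L^\nu)=H^1_{at}(\qq_1\boxtimes\dots\boxtimes\qq_N)$ for every $\nu\in(0,1)$, with equivalent norms.
\end{Main}

Our proof uses the averaging operator
\[
Ef=\sum_{Q\in\qq}\Big(\frac1{|Q|}\int_Qf\Big)\chi_Q .
\]
We show that an integrable $f$ lies in $\Hat$ exactly when $f-Ef\in H^1(\Rd)$, and that $T_tf$ differs from $H_t(f-Ef)$ by an error with an integrable majorant. The link between these two is the heat kernel switched off at the local scale. It is well suited to sums, because a product of such kernels is again of the same form.

Several ingredients have earlier sources. Passing from a local Hardy space to $H^1(\Rd)$ by subtracting an average is Goldberg's idea \cite[Lem.~4]{Goldberg}. The closest earlier work is that of Yang and Zhou \cite[Thm.~3.1]{YZ}, who do this at a variable scale with a specially constructed kernel in place of $E$. Our splitting of large atoms is a variant of their Lemma~3.1. The mean over a single cuboid is subtracted, after localization, in \cite[Prop.~2.5]{KP}. Comparison with $H_t$ below the local scale is the method of \cite{DZ1,DZ2}, and the use of the powers $t^{\pm\delta}$ to integrate out the other variables comes from \cite{KPP}. The contribution here is the global comparison \eqref{comp} and the product step by truncated kernels. We also show that the cuboids automatically stay away from $\partial X$, a property that was made an extra assumption in \cite[Def.~2.1]{KP}.

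\subsection{Applications}
Conditions \eqref{a0}--\eqref{a2} are checked in \cite{KPP} for Bessel and Laguerre operators and for a class of Schr\"odinger operators. We do not repeat those computations. Sums in which one summand is the free Laplacian are covered by Remark \ref{free}.

\subsection{Organization of the paper}
Section \ref{sec2} contains three lemmas and the reduction to $H^1(\Rd)$. The theorems are deduced in Section \ref{sec3}. The only result quoted in the proof of Theorem \ref{thB} is the classical Theorem \ref{classical}. The Appendix is needed only for Theorem \ref{thA}, and only when a cuboid $Q^*$ could reach $\partial X$.

\section{Preliminaries}\label{sec2}

\subsection{Auxiliary estimates}
Both choices of $\Phi_t$ have integral one and satisfy
\begin{equation}\label{Phi}
0<\Phi_t(x)\lesssim t^\nu(t+|x|^2)^{-d/2-\nu},\qquad |\nabla\Phi_t(x)|\lesssim(\sqrt t+|x|)^{-d-1}.
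\end{equation}
For $H_t$ this is elementary. For $P_t$ the first bound is classical \cite{BG}. The second combines $\|\nabla P_t\|_\infty\lesssim t^{-(d+1)/2}$, given by Fourier inversion, with $|\nabla P_t(x)|\lesssim|x|^{-d-1}$, given by Bochner's formula \cite{Bochner}: for a probability measure $\mu$ on $(0,\infty)$ depending only on $\nu$,
\begin{equation}\label{sub}
P_t=\int_0^\infty H_{ts}\,d\mu(s),\qquad K_t=\int_0^\infty T_{ts}\,d\mu(s).
\end{equation}

Call a covering $\qq$ \emph{regular} if it satisfies (1)--(3) of Definition \ref{adm} and
\begin{itemize}
\item[(R1)] the closure in $\Rd$ of each $Q^*$ is contained in $X$;
\item[(R2)] $d_{Q'}\simeq d_Q$ whenever $Q,Q'\in\qq$ and $Q'$ meets $Q^*$.
\end{itemize}
By (R1), no $Q^*$ is truncated by $\partial X$. So for a regular covering there is $c_0>0$ such that
\begin{equation}\label{geo}
|Q|\simeq d_Q^d,\qquad\{x\in\Rd:\ \dist(x,Q)\le c_0d_Q\}\subseteq Q^*,\qquad Q\in\qq.
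\end{equation}

\begin{Lem}\label{bdry}
If \eqref{a0} holds and \eqref{a2} holds for some $\delta>0$, then the admissible covering $\qq$ is regular.
\end{Lem}

\begin{proof}
By \eqref{nb} only (R1) is in question. Suppose that $p\in\partial X\cap\overline{Q^*}$; constants in this proof may depend on $Q$. For small $t$ let $B=B(p,\sqrt t)$ and $f=\chi_{B\cap Q^*}$, so that $\int f\simeq t^{d/2}$. Using \eqref{a2} on $Q^{**}$ and the Gaussian bounds outside it, we get
\[
\|T_sf-H_sf\|_{L^1(X)}\lesssim t^{d/2+\delta},\qquad s=t,\,2t .
\]
Also $0\le T_sf,\,H_sf\lesssim1$. Subtracting the identities $\int_X(T_tf)^2=\int fT_{2t}f$ and $\int_\Rd(H_tf)^2=\int fH_{2t}f$ therefore gives
\[
\int_{\Rd\setminus X}(H_tf)^2\lesssim t^{d/2+\delta}.
\]
But $H_tf\gtrsim1$ on $B$, and at least half of $B$ lies outside $X$. Hence $t^{d/2}\lesssim t^{d/2+\delta}$, which fails as $t\to0$.
\end{proof}

The next lemma merges the assumptions into one inequality.

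\begin{Lem}\label{one}
Let $\qq$ be regular, let $0\le\delta\le\min(\nu,1/2)$, and put $w(s)=\max(s,1/s)^\delta$. Assume \eqref{a0p}, and assume \eqref{a1} and \eqref{a2} for this $\delta$, with $\Phi_t$ in place of $H_t$. Then
\[
\int_\Rd\sup_{t>0}\,w(t/d_Q^2)\,\big|T_t(x,y)-\chi_{\{t<d_Q^2\}}\Phi_t(x-y)\big|\,dx\lesssim1,\qquad y\in Q\in\qq .
\]
\end{Lem}

\begin{proof}
The region $x\in Q^{**}$, $t<d_Q^2$ is controlled by \eqref{a2}, and the region $x\notin Q^{**}$, $t\ge d_Q^2$ by \eqref{a1}. If $x\in Q^{**}$ and $t\ge d_Q^2$, the expression under the supremum is $\lesssim(t/d_Q^2)^\delta t^{-d/2}\le d_Q^{-d}$. If $x\notin Q^{**}$ and $t<d_Q^2$, it is $\lesssim d_Q^{2\nu}|x-y|^{-d-2\nu}$, and $|x-y|\ge c_0d_Q$ by \eqref{geo}. Both bounds have integral $\lesssim1$ over their regions.
\end{proof}

\begin{Lem}\label{L1}
Under \eqref{a0p}, both $\sup_t|T_tf|$ and $\sup_t|K_tf|$ dominate $|f|$ almost everywhere, for every $f\in L^1(X)$.
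\end{Lem}

\begin{proof}
The operators $T_t$ are uniformly bounded on $L^1$ and tend strongly to the identity on $L^2$ as $t\to0$. Writing $f$ as an $L^2$ function plus a function of small $L^1$ norm, we see that $T_tf\to f$ in measure, hence almost everywhere along a sequence. By \eqref{sub} the same argument applies to $K_t$.
\end{proof}

\subsection{Local Hardy spaces}
We quote the classical theorem in the form given in \cite[Ch.~III, Thms.~1 and~2]{Stein}.

\begin{Thm}\label{classical}
Let $\phi$ be a Schwartz function with $\int\phi=1$, and let $\phi_r=r^{-d}\phi(\cdot/r)$. Then $\|g\|_{H^1(\Rd)}\simeq\|\sup_{r>0}|\phi_r*g|\|_{L^1(\Rd)}$ for all $g\in L^1(\Rd)$, infinite values being allowed.
\end{Thm}

It follows that
\begin{equation}\label{max}
\|g\|_{H^1(\Rd)}\simeq\Big\|\sup_{t>0}|\Phi_tg|\Big\|_{L^1(\Rd)},\qquad g\in L^1(\Rd).
\end{equation}
For $H_t$ this is a special case. For $P_t$, which is not needed in Theorem \ref{thB}, the inequality $\gtrsim$ follows from \eqref{sub}. For the converse we use Stein's device \cite[Ch.~III, \S1.7]{Stein}: there is a rapidly decreasing $\eta$ on $[1,\infty)$ with $\int\eta=1$ and $\int s^k\eta(s)\,ds=0$ for $k=1,2,\dots$. The function $\widehat\phi(\xi)=\int_1^\infty\eta(s)\exp(-s|\xi|^{2\nu})\,ds$ equals $1$ to infinite order at the origin, so it is a Schwartz function. Clearly $|\phi_r*g|\le\|\eta\|_{L^1}\sup_t|P_tg|$.

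\begin{Prop}\label{atomic}
If $\qq$ is regular, then for all $f\in L^1(X)$,
\[
\|f\|_{\Hat}\simeq\|f\|_{L^1(X)}+\|f-Ef\|_{H^1(\Rd)} .
\]
\end{Prop}

\begin{proof}
\textbf{First inequality: $\gtrsim$.} Since $E$ is a contraction on $L^1$, it suffices to bound $\|a-Ea\|_{H^1(\Rd)}$ for a $\qq$-atom $a$. For type (ii), $a-Ea=0$. An atom of type (i), supported in $Q^*$, is a classical atom. The function $Ea$ has integral zero and lives on the cuboids that meet $Q^*$. By (R2) and \eqref{geo}, it is supported in a cube of side $\lesssim d_Q$ and $|Ea|\lesssim d_Q^{-d}$. So it is a bounded multiple of a classical atom.

\textbf{Second inequality: $\lesssim$.} We first note that
\begin{equation}\label{bounded}
\|b\|_{\Hat}\lesssim|Q|\,\|b\|_\infty\qquad\text{if }\supp b\subseteq Q\in\qq .
\end{equation}
After subtracting a multiple of $\chi_Q$ we may assume $\int b=0$, and if $Q$ is a cube we are done. In general, cover $Q$ by $m\lesssim1$ cubes $K_1,\dots,K_m\subseteq Q$, with side equal to the shortest side of $Q$ and with $|K_j\cap K_{j+1}|\ge|K_j|/2$. Split $b=\sum_jb_j$ with $\supp b_j\subseteq K_j$ and $|b_j|\le|b|$. Let $u_j$ be the multiple of $\chi_{K_j\cap K_{j+1}}$ with the same integral as $b_1+\dots+b_j$, and let $u_0=u_m=0$. Then $b=\sum_j(b_j+u_{j-1}-u_j)$. The $j$th term is supported in $K_j$, has integral zero and is $O(\|b\|_\infty)$. This proves \eqref{bounded}.

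Next, $\|a\chi_X\|_{\Hat}\lesssim1$ for every classical atom $a$. Indeed, let $K$ be its cube. If $K$ meets some $Q\in\qq$ with $d_K\le c_0d_Q$, then $K\subseteq Q^*$ and $a$ is a $\qq$-atom. Otherwise all $Q$ that meet $K$ lie in a fixed dilate of $K$, and \eqref{bounded} gives
\[
\|a\chi_X\|_{\Hat}\le\sum_{Q\cap K\ne\emptyset}\|a\chi_Q\|_{\Hat}\lesssim|K|^{-1}\sum_{Q\cap K\ne\emptyset}|Q|\lesssim1 .
\]
Finally, if $f-Ef=\sum_k\lambda_ka_k$ with classical atoms $a_k$, then $f=Ef+\sum_k\lambda_ka_k\chi_X$. By the definition of $E$ we have $\|Ef\|_{\Hat}\le\|f\|_{L^1(X)}$, and the inequality follows.
\end{proof}

\begin{Prop}\label{crit}
Let $\qq$ be regular and assume \eqref{a0p}. Suppose that for each $Q\in\qq$ and almost every $y\in Q$ there is $\rho\simeq d_Q$ with
\begin{equation}\label{star}
\int_\Rd\sup_{t>0}\big|T_t(x,y)-\chi_{\{t<\rho^2\}}\Phi_t(x-y)\big|\,dx\lesssim1 .
\end{equation}
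Then
\begin{equation}\label{comp}
\Big\|\sup_{t>0}|T_tf-\Phi_t(f-Ef)|\Big\|_{L^1(\Rd)}\lesssim\|f\|_{L^1(X)},\qquad f\in L^1(X),
\end{equation}
and $H^1(L)=\Hat$, with equivalent norms.
\end{Prop}

\begin{proof}
For $y\in Q$, the kernel of $\Phi_t(I-E)$ is
\[
W_t(x,y)=\frac1{|Q|}\int_Q\big(\Phi_t(x-y)-\Phi_t(x-z)\big)\,dz .
\]
If $t\ge\rho^2$, then \eqref{Phi} and the mean value theorem give
\[
|W_t(x,y)|\lesssim\rho\,(\rho+|x-y|)^{-d-1}.
\]
If $t<\rho^2$, then
\[
|W_t(x,y)-\Phi_t(x-y)|=\frac1{|Q|}\int_Q\Phi_t(x-z)\,dz\lesssim\rho^{2\nu}(\rho+|x-y|)^{-d-2\nu},
\]
by $\int\Phi_t=1$ when $|x-y|\le2d_Q$ and by \eqref{Phi} otherwise. Both majorants have integral $\lesssim1$ in $x$. With \eqref{star} this yields $\int_\Rd\sup_t|T_t(x,y)-W_t(x,y)|\,dx\lesssim1$, and integration against $|f(y)|$ gives \eqref{comp}.

Now Lemma \ref{L1}, then \eqref{comp}, and then \eqref{max} with Proposition \ref{atomic}, show that for $f\in L^1(X)$
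\begin{equation}\label{chain}
\begin{split}
\|f\|_{H^1(L)}&\simeq\|f\|_{L^1}+\Big\|\sup_{t>0}|T_tf|\Big\|_{L^1}\\
&\simeq\|f\|_{L^1}+\Big\|\sup_{t>0}|\Phi_t(f-Ef)|\Big\|_{L^1(\Rd)}\simeq\|f\|_{\Hat}.
\end{split}
\end{equation}
This completes the proof.
\end{proof}

\section{Proofs of Theorems \ref{thA}, \ref{thB}, and \ref{thC}}\label{sec3}

\subsection{Proof of Theorem \ref{thA}}
The covering is regular: (R2) is contained in \eqref{nb}, and (R1) is trivial for $X=\Rd$ and is proved in the Appendix in general. Lemma \ref{one} with $\delta=0$ gives \eqref{star} with $\rho=d_Q$. Apply Proposition \ref{crit}. \qed

\subsection{Proof of Theorem \ref{thB}}
Take $\Phi_t=H_t$, $\nu=1/2$, $\delta=\gamma/2$ and $\qq=\qq_1\boxtimes\dots\boxtimes\qq_N$. The Gaussian bounds imply \eqref{a0p} for each factor and for the product.

Each $\qq_i$ is regular by Lemma \ref{bdry}, and hence so is $\qq$. Indeed, $Q\subseteq\prod_iQ_i$ implies $Q^*\subseteq\prod_iQ_i^*$, which gives (R1). If $Q'\subseteq\prod_iQ_i'$ meets $Q^*$, then each $Q_i'$ meets $Q_i^*$, so $d_{Q'}\simeq\min_id_{Q_i'}\simeq\min_id_{Q_i}\simeq d_Q$.

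By Proposition \ref{crit} it remains to check \eqref{star}. Fix $y\in Q\subseteq\prod_iQ_i$ and put
\[
\rho_i=d_{Q_i},\qquad\rho=\min_i\rho_i\simeq d_Q,\qquad S_t^{[i]}(x_i)=\chi_{\{t<\rho_i^2\}}H_t(x_i-y_i).
\]
The point of this choice is the exact identity
\[
\prod_iS_t^{[i]}(x_i)=\chi_{\{t<\rho^2\}}H_t(x-y).
\]
Lemma \ref{one} provides functions $F_i$ on $\R^{d_i}$ such that
\[
|T_t^{[i]}(x_i,y_i)-S_t^{[i]}(x_i)|\le\frac{F_i(x_i)}{w(t/\rho_i^2)},\qquad\int F_i\lesssim1 .
\]
For $N=1$ this already implies \eqref{star}. For $N\ge2$, let $n_i=d-d_i\ge1$, and let $u_i\in\R^{n_i}$ be the vector $x-y$ with its $i$th block removed. Replacing one factor at a time, and bounding the others by Gaussians, we obtain
\[
\big|T_t(x,y)-\chi_{\{t<\rho^2\}}H_t(x-y)\big|\lesssim\sum_{i=1}^NF_i(x_i)\,\frac{t^{-n_i/2}\exp(-|u_i|^2/ct)}{w(t/\rho_i^2)} .
\]
We have $w(|u_i|^2/\rho_i^2)\le w(|u_i|^2/t)\,w(t/\rho_i^2)$. Moreover, $w(s)s^{n_i/2}e^{-s/c}$ is bounded for $s>0$, since $\delta\le n_i/2$. So, uniformly in $t$, the $i$th term is at most a constant times
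\[
\frac{F_i(x_i)}{|u_i|^{n_i}\,w(|u_i|^2/\rho_i^2)} .
\]
In polar coordinates for $u_i$, the integral of this function over $\Rd$ is
\[
C\int F_i\cdot\int_0^\infty\min(r,1/r)^{2\delta}\,\frac{dr}r\lesssim1 .
\]
This proves \eqref{star}, and with it the theorem. \qed

\subsection{Proof of Theorem \ref{thC}}
Since $\mu$ in \eqref{sub} is a probability measure,
\[
\sup_{t>0}|K_tf-P_t(f-Ef)|\le\sup_{t>0}|T_tf-H_t(f-Ef)| .
\]
We have just proved \eqref{comp} for the pair $T_t,H_t$, so it also holds for the pair $K_t,P_t$. The chain \eqref{chain} for this pair reads $\|f\|_{H^1(L^\nu)}\simeq\|f\|_{\Hat}$. \qed

\begin{Rem}
This argument gives $H^1(L^\nu)=\Hat$ also under the assumptions of Theorem \ref{thA} with $\Phi_t=H_t$, where no positive $\delta$ is available. For Hardy spaces defined by square functions, independence of $\nu$ is proved in \cite{BCD}.
\end{Rem}

\begin{Rem}\label{free}
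In Theorems \ref{thB} and \ref{thC} some, but not all, of the summands may be $-\Delta$ on $\R^{d_i}$. For these take $Q_i=\R^{d_i}$ and $\rho_i=\infty$. Then $S_t^{[i]}$ equals the $i$th heat kernel, so the $i$th term of the sum above is absent. Nothing else changes.
\end{Rem}

\section*{Appendix}
We prove that \eqref{a0p} and \eqref{a2p} imply (R1) for an admissible covering. This is Lemma \ref{bdry} without the gain $t^\delta$. The idea is that the mass
\[
m(s,y)=\int_XT_s(z,y)\,dz
\]
would have to be close to $1$ near a boundary point, and yet sometimes not much larger than $1/2$.

Suppose that $\partial X\cap\overline{Q^*}$ contains a point, which we take to be the origin. Constants may depend on $Q$. For small $r$, the set $U=X\cap B(0,r)$ is a sector of the ball and lies in $Q^{**}$. By \eqref{nb}, each $z\in U$ belongs to some $Q'\in\qq$ with $d_{Q'}\simeq d_Q$. Decreasing $r$, we have $U\subseteq(Q')^{**}$ and $3r^2\le d_{Q'}^2$ for all these $Q'$. So \eqref{a2p} gives
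\begin{equation}\tag{$*$}\label{F}
\int_UF(x,z)\,dx\lesssim1\quad(z\in U),\qquad F(x,z)=\sup_{t\le3r^2}|T_t(x,z)-\Phi_t(x-z)| .
\end{equation}
Below, $s\le r^2/4$ is an integer power of $2$, and $y\in X$ satisfies $|y|\le\sqrt s$. The semigroup law for kernels is used at countably many times only, so it suffices to exclude a null set of $y$.

\textbf{Step 1: $|m(s,y)-1|\lesssim1/\log(r/\sqrt s)$.} Let $A=\{x\in U:|x|>\sqrt s\}$, and let $\tau=\tau(x)$ be the power of $2$ in $(|x|^2,2|x|^2]$. Put
\[
\ell=\int_A\Phi_{\tau}(x)\,dx\simeq\log(r/\sqrt s),\qquad h(z)=\int_AT_{\tau}(x,z)\,dx .
\]
For $z\in U$, \eqref{F} and \eqref{Phi} give
\[
|h(z)-\ell|\lesssim1+\int_A|x|^{-d}\min(1,|z|/|x|)\,dx\lesssim\log(2+|z|/\sqrt s).
\]
The final bound holds also for $z\in X\setminus U$, because $0\le h\lesssim\ell$. Hence, by \eqref{a0p},
\[
\int_Xh(z)T_s(z,y)\,dz=\ell\,m(s,y)+O(1).
\]
By the semigroup law the left side equals $\int_AT_{\tau+s}(x,y)\,dx$. This is $\ell+O(1)$, by \eqref{F} and the bound $|\Phi_{\tau+s}(x-y)-\Phi_\tau(x)|\lesssim\sqrt s\,|x|^{-d-1}$ on $A$. The last bound follows from \eqref{Phi} and the scaling identity $-2t\,\partial_t\Phi_t=d\,\Phi_t+x\cdot\nabla\Phi_t$. Dividing by $\ell$ proves Step 1.

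\textbf{Step 2: the contradiction.} Let $\e>0$ be small. If $y$ is close enough to the origin, there are more than $1/\e$ values of $s$ with $|y|/\e\le\sqrt s\le\e^2$ for which the sets
\[
\{x\in X:\ \e\sqrt s<|x-y|<\sqrt s/\e\}\subseteq U
\]
are pairwise disjoint. By \eqref{F}, the integral of $F(\cdot,y)$ over one of them is $O(\e)$. Outside that set, $T_s(\cdot,y)$ has integral $O(\e^d+\e^{2\nu})$ by \eqref{a0p}. For this $s$, as $\e\to0$,
\[
m(s,y)\le\int_X\Phi_s(x-y)\,dx+o(1)\le\tfrac12+o(1),
\]
because $\Phi_s$ is even, $|y|\le\e\sqrt s$, and $X$ lies on one side of a hyperplane through the origin. Since $\sqrt s\le\e^2$, this contradicts Step 1. \qed

\end{document}
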